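\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\F{\mathbf{F}}
\def\O{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\GL{\mathrm{GL}}
\def\ord{\mathrm{ord}}
\def\diag{\mathrm{diag}}
\def\bmu{\boldsymbol{\mu}}

\title[Elliptic curves with an isogeny of degree 7]
{Elliptic curves with an isogeny of degree 7:\\ a proof by 2-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg, Rubin, Silverberg, and Stoll proved that the $7$-adic Galois image of
an elliptic curve over $\Q$ with a rational $7$-isogeny contains a Sylow pro-$7$
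subgroup of $\GL_2(\Z_7)$, unless the curve has complex multiplication by
$\Q(\sqrt{-7})$. Their proof depends on machine computations with a curve of
genus $12$. We give a short proof that can be checked by hand. The problem is
reduced to an equation $X^7-Y^7=cz^2$ over the cubic field of discriminant $49$,
which is solved by a $2$-descent on one elliptic curve.
\end{abstract}

\maketitle

\section{Introduction}
\label{introsect}

Let $E$ be an elliptic curve over $\Q$, let $p$ be a prime, and write
$$
\rho_{E,p} : G_\Q \longrightarrow \Aut_{\Z_p}(T_p(E)) \cong \GL_2(\Z_p)
$$
for the representation of $G_\Q=\Gal(\bar\Q/\Q)$ on the Tate module. A
$\Q$-rational isogeny of degree $p$ confines the image of $\rho_{E,p}$ to the
stabilizer of a line modulo $p$. That stabilizer contains exactly one Sylow
pro-$p$ subgroup of $\GL_2(\Z_p)$. When the image contains this subgroup, it is
the largest group compatible with the Galois action on the kernel of the isogeny.
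We use the terminology of \cite{GRSS} for the opposite situation.

\begin{defn}
An elliptic curve $E/\Q$ with a $\Q$-rational $p$-isogeny is
{\em $p$-exceptional} if no Sylow pro-$p$ subgroup of $\Aut_{\Z_p}(T_p(E))$ lies
in $\rho_{E,p}(G_\Q)$.
\end{defn}

Greenberg \cite{greenberg} showed that for $p>7$ every $p$-exceptional curve has
complex multiplication (CM). The case $p=7$ is the main theorem of Greenberg,
Rubin, Silverberg, and Stoll \cite{GRSS}, and the purpose of this paper is to
give a simpler proof of it.

\begin{thm}
\label{main}
Suppose $E$ is an elliptic curve over $\Q$ with a $\Q$-rational subgroup of order
$7$. The following are equivalent:
\begin{enumerate}
\item $E$ is $7$-exceptional;
\item $j(E)\in\{-15^3,255^3\}$;
\item $E$ has CM by $\Q(\sqrt{-7})$.
\end{enumerate}
\end{thm}

The proof in \cite{GRSS} uses explicit twists of the universal curve over
$X_1(7)$, and their minimal discriminants, to reduce the theorem to finding the
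rational points on the genus $12$ curve
\begin{equation}
\label{Cdef}
C : w^7=\frac{v^3-2v^2-v+1}{v^3-v^2-2v+1}.
\end{equation}
The points are then found by computer. A $7$-descent and a search for divisors
show that the Jacobian of $C$ has rank $6$, and Chabauty's method is applied at
the prime $5$.

Two recent papers treat closely related equations. Furio and Lombardo
\cite[Corollary 3.3 and Theorem 3.5]{FL} solve $F(a,b)=w^7$ in coprime integers
for a cubic form $F$ equivalent to those in \eqref{Cdef}. Their result could
replace the computation on $C$, but it rests on modularity, level lowering, and
machine computations of the rational points on twists of the Klein quartic.
Arango-Pi\~neros and Zureick-Brown \cite{AZ} solve $F(a,b)=7w^7$ by a Kummer
descent over $K=\Q(\bmu_7)^+$ that ends on the Klein quartic itself. For
$F(a,b)=w^7$, which is the case that matters here, they rely on \cite{FL}.

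Our argument has three parts. In \S\ref{rhosect} we show that a $7$-exceptional
curve has the same $7$-division field as its $7$-isogenous curve, and we find the
character of the isogeny up to sign. This is Greenberg's Frattini argument
\cite{greenberg}, which we include in full. In \S\ref{speccasesect} we deduce that
the ratio of the two cubics in \eqref{Cdef} is a seventh power, up to a power of
$7$. This reduction is due to \cite{GRSS}. We shorten it by reading off $v$ from
the $x$-coordinate of a point in the kernel, so that no twisted families or
minimal models are needed.

The third part replaces the computation on $C$. Both cubics split over $K$, and
$v\mapsto 1-v$ matches the linear factors of one with those of the other.
Multiplying matched factors gives three binary quadratic forms $q_1,q_2,q_3$ that
lie in the pencil spanned by $b^2$ and $(2a-b)^2$, where $v=a/b$. At a rational
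point of $C$, each $q_i$ is a unit times a seventh power. In \S\ref{finalpfsect}
we remove the units by Kummer's lemma and arrive at an equation $X^7-Y^7=cz^2$
over $K$, in which $z=0$ corresponds to the CM curves. A solution with $z\ne0$
would give a $K$-rational point with $y\ne0$ on the elliptic curve
$$
A : y^2=x^3+2x^2+x+\tfrac17,
$$
and a $2$-descent in \S\ref{ranksect} shows that there is no such point.

Factoring a binary form over its splitting field is a classical first step, and
is also the first step in \cite{AZ}. The passage from $X^p-Y^p=cz^2$ to curves of
genus one, through the cyclotomic factor of $X^p-Y^p$, was used by Ivorra
\cite{ivorra} for solutions in $\Z$. The general idea of finding rational points
through coverings that map to elliptic curves is developed by Coombes and Grant
\cite{CG}. What appears to be new is the pairing of linear factors that leads
from $C$ to an elliptic curve of rank zero over $K$.

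No result of \cite{AZ}, \cite{FL}, \cite{greenberg}, or \cite{GRSS} is assumed.
Apart from textbook material on elliptic curves and cyclotomic fields, we quote
only the classical equations for $X_1(7)$ and $X_0(7)$ and the nonexistence of
rational cyclic $49$-isogenies. The families over general fields obtained as a
by-product in \cite[\S3]{GRSS} are not needed, and we do not rederive them.

\section{The image of $\rho_{E,7}$}
\label{rhosect}

Fix an elliptic curve $E$ over $\Q$ with a $\Q$-rational subgroup $\Psi$ of order
$7$, and put $E':=E/\Psi$. Let $\psi,\varphi,\omega : G_\Q\to\F_7^\times$ be the
characters of $\Psi$, $E[7]/\Psi$, and $\bmu_7$. The Weil pairing gives
$\psi\varphi=\omega$.

Choose a basis $t_1,t_2$ of $T_7(E)$ such that $t_1$ reduces to a generator of
$\Psi$. Then $G:=\rho_{E,7}(G_\Q)$ lies in the group $B$ of matrices
$$
g=\begin{pmatrix}\alpha&\beta\\7\gamma&\delta\end{pmatrix},
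\qquad \alpha,\delta\in\Z_7^\times,\quad\beta,\gamma\in\Z_7.
$$
On $T_7(E')$, which we identify with the lattice with basis $t_1/7,t_2$, the
element $g$ acts by
$\bigl(\begin{smallmatrix}\alpha&7\beta\\ \gamma&\delta\end{smallmatrix}\bigr)$.
Let $S$ be the subgroup of $B$ on which $\alpha\equiv\delta\equiv1\pmod 7$. It is
a Sylow pro-$7$ subgroup of $\GL_2(\Z_7)$, and $B/S\cong(\F_7^\times)^2$. There is
a surjective homomorphism
$$
\phi : S\longrightarrow\F_7^3,\qquad
\phi(g):=\bigl(\beta,\ \gamma,\ (\det g-1)/7\bigr)\bmod 7.
$$

\begin{lem}
\label{frattini}
If $H$ is a closed subgroup of $S$ and $\phi(H)=\F_7^3$, then $H=S$.
\end{lem}

\begin{proof}
Let $S_0$ be the closed subgroup generated by
$\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$,
$\bigl(\begin{smallmatrix}1&0\\7&1\end{smallmatrix}\bigr)$, and
$\bigl(\begin{smallmatrix}8&0\\0&8\end{smallmatrix}\bigr)$. It contains all the
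unipotent triangular matrices and all the scalars in $S$. Every element of $S$
factors in $S$ as (lower unipotent)$\cdot$(diagonal)$\cdot$(upper unipotent). For
$\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)
\bigl(\begin{smallmatrix}1&0\\7\gamma&1\end{smallmatrix}\bigr)$ the diagonal
factor is $\diag(1+7\gamma,(1+7\gamma)^{-1})$, so this matrix lies in $S_0$. Such
matrices and the scalars generate the diagonal subgroup of $S$, because every
element of $1+7\Z_7$ is a square in that group. Hence $S_0=S$.

The Frattini quotient of $S$ therefore has order at most $7^3$, so $\ker(\phi)$ is
the Frattini subgroup. The lemma now follows from the Burnside Basis Theorem.
\end{proof}

\begin{prop}[cf.\ \cite{greenberg}, Theorem 1 and Proposition 4.3.2]
\label{criterion}
If $E$ is $7$-exceptional, then $(\psi\omega)^2=1$ and $\Q(E[7])=\Q(E'[7])$.
\end{prop}

\begin{proof}
By Lemma \ref{frattini}, $W:=\phi(G\cap S)$ is a proper subspace of $\F_7^3$.
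Conjugation gives an action of $G_\Q$ on $\F_7^3$ that preserves $W$. This action
is $\diag(\xi,\xi^{-1},1)$, where $\xi=\psi\varphi^{-1}$. In particular, complex
conjugation acts as $\diag(-1,-1,1)$. Since $\det(G)=\Z_7^\times$, there is a
$g\in G$ with $\det g=8$. Then $g^6\in S$, and $\phi(g^6)$ has nonzero last
coordinate. Adding $\phi(g^6)$ to its image under complex conjugation shows that
$(0,0,1)\in W$. Thus $W=L\oplus\F_7$ for a proper subspace $L$ of $\F_7^2$.

Suppose the first coordinate vanishes on $L$. Then $G\cap S$ acts trivially on
$E[7]$, so $G_\Q$ acts on $E[7]$ through a group of order prime to $7$. Hence
$E[7]=\Psi\oplus\Phi$ with $\Phi$ rational over $\Q$, and $E/\Psi\to E\to E/\Phi$
is a cyclic $\Q$-isogeny of degree $49$. No such isogeny exists, since the only
rational points of the genus one curve $X_0(49)$ are cusps \cite{ligozat}. The
same argument, applied to $E'$, shows that the second coordinate does not vanish
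on $L$.

So $L$ is a line spanned by a vector with both coordinates nonzero. As $L$ is
stable under $\diag(\xi,\xi^{-1})$, we have $\xi^2=1$, that is, $\psi^4=\omega^2$.
Then $(\psi\omega)^4=1=(\psi\omega)^6$, which gives the first assertion. An
element of $G$ acts trivially on $E[7]$ exactly when it lies in $S$ and
$7\mid\beta$, and on $E'[7]$ exactly when it lies in $S$ and $7\mid\gamma$. By the
description of $L$, these two conditions are equivalent.
\end{proof}

\section{The special case where $(\psi\omega)^2=1$}
\label{speccasesect}

Let $\zeta=\exp(2\pi\sqrt{-1}/7)$, let $\theta_i:=\zeta^i+\zeta^{-i}$ for
$i=1,2,3$, and let $K:=\Q(\theta_1)$. From now on subscripts are read modulo $3$.
The automorphism $\zeta\mapsto\zeta^2$ restricts to a generator $\sigma$ of
$\Gal(K/\Q)$ with $\theta_i^\sigma=\theta_{i+1}$. The $\theta_i$ are the roots of
$x^3+x^2-2x-1$, so they have sum $-1$ and product $1$. They satisfy
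$2>\theta_1>0>\theta_2>\theta_3>-2$ and
\begin{equation}
\label{thetarel}
\theta_i^2=\theta_{i+1}+2,\qquad
\theta_{i+1}(1+\theta_i)=-1,\qquad
\theta_i(\theta_{i+1}-\theta_{i+2})=\theta_i-\theta_{i+1}.
\end{equation}
The ring of integers $\O=\Z[\theta_1]$ has discriminant $49$ and $\Z$-basis
$1,\theta_1,\theta_3$. The prime $2$ is inert, and $7\O=\p^3$ with $\O/\p=\F_7$.
The ideal $\p$ is generated by each difference $\theta_i-\theta_{i+1}$, and by
each of the totally positive numbers
$$
\pi_i:=2-\theta_i.
$$

\begin{lem}
\label{units}
The ring $\O$ is a principal ideal domain, and for $\epsilon\in\O^\times$:
\begin{enumerate}
\item if $\epsilon$ is totally positive, then $\epsilon$ is a square;
\item if $\epsilon$ is a square modulo $\p$, then $\epsilon$ is a square times one
of $1,\theta_1,\theta_2,\theta_3$;
\item if $\epsilon$ is congruent to a rational integer modulo $7$, then $\epsilon$
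is a seventh power.
\end{enumerate}
\end{lem}

\begin{proof}
The Minkowski bound of $K$ is $14/9<2$, so the class number is $1$. The eight
units $\pm1,\pm\theta_i$ have distinct sign patterns at the three real places, so
they represent the eight classes in $\O^\times/(\O^\times)^2$. This gives (i). It
also gives (ii), since $\theta_i\equiv2$ is a square modulo $\p$ and $-1$ is not.

Kummer's lemma \cite[Theorem 5.36]{washington} says that for a regular prime $p$,
a unit of $\Z[\bmu_p]$ that is congruent to a rational integer modulo $p$ is a
$p$-th power. Since $7$ is regular, in (iii) we have $\epsilon=\eta^7$ with
$\eta\in\Z[\zeta]^\times$. Then $\epsilon^2=(\eta\bar\eta)^7$ is a seventh power
in $\O^\times$, and hence so is $\epsilon$.
\end{proof}

Define binary cubic forms
\begin{equation}
\label{fdef}
\begin{aligned}
f_1(a,b)&:=a^3-2a^2b-ab^2+b^3=\textstyle\prod_i(a-b-b\theta_i),\\
f_2(a,b)&:=a^3-a^2b-2ab^2+b^3=\textstyle\prod_i(a+b\theta_i).
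\end{aligned}
\end{equation}
They satisfy
\begin{gather}
\label{sumdiff}
f_2-f_1=ab(a-b),\qquad f_2+f_1=(a+b)(a-2b)(2a-b),\\
\label{syzygy}
7f_1^2-13f_1f_2+7f_2^2=(a^2-ab+b^2)^3.
\end{gather}

We recall the classical coordinates on $X_1(7)$ and $X_0(7)$ (see
\cite[Table 3]{kubert} and \cite[\S4]{elkies}). Let $P$ be a generator of $\Psi$.
Over $\bar\Q$, the pair $(E,P)$ has a Tate normal form
$$
y^2+(1+u-u^2)xy+(u^2-u^3)y=x^3+(u^2-u^3)x^2,\qquad P=(0,0).
$$
If we put
$$
h:=\frac{u^3-8u^2+5u+1}{u^2-u},\qquad
J(t):=\frac{(t^2+13t+49)(t^2+5t+1)^3}{t},
$$
then $h\ne0,\infty$ and
\begin{equation}
\label{jform}
j(E)=J(h),\qquad j(E')=J(49/h).
\end{equation}
In the normal form, $x(2P)=u^3-u^2$ and $x(3P)=u^2-u$. Hence
\begin{equation}
\label{uform}
u=\frac{x(2P)-x(P)}{x(3P)-x(P)},
\end{equation}
and this ratio is the same in every Weierstrass model of $E$.

\begin{prop}
\label{param}
If $(\psi\omega)^2=1$, then $h=-7f_1(a,b)/f_2(a,b)$ for some coprime integers $a$
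and $b$.
\end{prop}

\begin{proof}
Use a Weierstrass model of $E$ over $\Q$. For $\tau\in G_\Q$ we have
$P^\tau=\pm\omega(\tau)^{-1}P$. Therefore $x(P)\in K$, with $x(P)^\sigma=x(3P)$ and
$x(P)^{\sigma^2}=x(2P)$. The nonzero element $\lambda:=x(3P)-x(P)$ of $K$ has trace
zero, and \eqref{uform} says that $u=-\lambda^{\sigma^2}/\lambda$. The space of
elements of trace zero is spanned by $\theta_2-\theta_3$ and
$\theta_1-\theta_2=\theta_1(\theta_2-\theta_3)$. So $\lambda$ is a rational multiple
of $(\theta_2-\theta_3)(a+b\theta_1)$ for some coprime $a,b\in\Z$, and
$$
u=M(a/b),\quad\text{where}\quad M(v):=-\theta_1\frac{v+\theta_3}{v+\theta_1}.
$$

The matrix of $M$ has trace zero, so $M$ is an involution. By \eqref{thetarel} it
sends $\infty,1,0$ to $-\theta_1,-\theta_2,-\theta_3$. Thus $M$ interchanges the
zeros and the poles of $R(v):=f_2(v,1)/(v^2-v)$, and $R(v)R(M(v))$ is constant. To
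evaluate the constant, let $v\to\infty$ and use
$M(v)+\theta_1=\theta_1(\theta_1-\theta_3)/(v+\theta_1)$. The result is
$$
\frac{(\theta_1-\theta_2)(\theta_1-\theta_3)^2}{1+\theta_1}
=(\theta_1-\theta_2)(\theta_1-\theta_3)(\theta_2-\theta_3)=\sqrt{49}=7,
$$
where the first equality follows from \eqref{thetarel}. Finally, by
\eqref{sumdiff},
$$
h=R(u)-7=\frac{7ab(a-b)}{f_2(a,b)}-7=-7\,\frac{f_1(a,b)}{f_2(a,b)},
$$
as claimed.
\end{proof}

\begin{prop}
\label{seventh}
If $E$ is $7$-exceptional, then $h\in7^\Z\cdot(\Q^\times)^7$.
\end{prop}

\begin{proof}
We have $h\in\Q^\times$ by Propositions \ref{criterion} and \ref{param}. Suppose
$\ell\ne7$ is a prime with $n:=\ord_\ell(h)\ne0$. By \eqref{jform}, the valuations
of $j(E)$ and $j(E')$ at $\ell$ are $-|n|$ and $-7|n|$, in some order.

An elliptic curve over $\Q_\ell$ with $\ord_\ell(j)<0$ is, up to a quadratic twist,
a Tate curve whose parameter $q$ satisfies $\ord_\ell(q)=-\ord_\ell(j)$
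\cite[\S V.5]{silverman2}. The $7$-division field of the Tate curve is
$\Q_\ell(\bmu_7,q^{1/7})$. So the $7$-division field of the original curve has
ramification degree prime to $7$ if and only if $7\mid\ord_\ell(j)$. This condition
holds for one of $E$ and $E'$. By Proposition \ref{criterion} it holds for both, so
$7\mid n$.
\end{proof}

\begin{thm}
\label{final}
Suppose $a$ and $b$ are coprime integers such that
$$
f_1(a,b)/f_2(a,b)\in7^\Z\cdot(\Q^\times)^7.
$$
Then $f_1(a,b)=\pm f_2(a,b)$.
\end{thm}

The proof occupies \S\ref{ranksect} and \S\ref{finalpfsect}. We first check that
the main theorem follows.

\begin{proof}[Proof of Theorem \ref{main}]
If $E$ is $7$-exceptional, then Propositions \ref{criterion}, \ref{param}, and
\ref{seventh} and Theorem \ref{final} give $h=\pm7$. Since $J(-7)=-15^3$ and
$J(7)=255^3$, (i) implies (ii). These two numbers are the $j$-invariants of the
quadratic orders of discriminant $-7$ and $-28$, so (ii) implies (iii). If $E$ has
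CM, then $G$ has an abelian subgroup of index at most $2$, and so cannot contain a
conjugate of the nonabelian pro-$7$ group $S$. Thus (iii) implies (i).
\end{proof}

\begin{rem}
By \eqref{sumdiff}, Theorem \ref{final} also shows that the curve \eqref{Cdef} has
exactly six rational points, namely $(v,1)$ for $v\in\{0,1,\infty\}$ and $(v,-1)$
for $v\in\{-1,2,1/2\}$. This is \cite[Theorem 5.4]{GRSS}.
\end{rem}

\section{The rank of $A(K)$}
\label{ranksect}

Put $e_i:=1/\pi_i$. The $\pi_i$ are the roots of $x^3-7x^2+14x-7$, so the curve $A$
of \S\ref{introsect} is
$$
A : y^2=x^3+2x^2+x+\tfrac17=(x+e_1)(x+e_2)(x+e_3).
$$
The $e_i$ are integral away from $\p$, and since
$e_i-e_j=(\theta_i-\theta_j)/(\pi_i\pi_j)$,
\begin{equation}
\label{ediff}
(e_i-e_j)\O=\p^{-1}\qquad\text{for $i\ne j$}.
\end{equation}
We use the standard $2$-descent homomorphism \cite[Proposition X.1.4]{silverman}
$$
\kappa=(\kappa_1,\kappa_2,\kappa_3) : A(K)\longrightarrow
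\bigl(K^\times/(K^\times)^2\bigr)^3.
$$
It has kernel $2A(K)$, it satisfies $\kappa_1\kappa_2\kappa_3=1$, and
$\kappa_i(x,y)=x+e_i$ whenever $x\ne-e_i$.

Taking valuations at $\p$ gives a homomorphism from $A(K)$ to the group of triples
in $(\Z/2\Z)^3$ with sum zero. Let $N$ be its kernel. By \eqref{ediff}, the three
points of order $2$ map to $(0,1,1)$, $(1,0,1)$, and $(1,1,0)$. Therefore
\begin{equation}
\label{split}
A(K)=A[2]\oplus N.
\end{equation}

\begin{lem}
\label{twoclasses}
If $Q\in N$, then $\kappa(Q)$ is $(1,1,1)$ or $(\theta_1,\theta_2,\theta_3)$.
\end{lem}

\begin{proof}
We may assume that $Q\ne0$, so $Q=(x,y)$ with $y\ne0$ by \eqref{split}. Let
$\q\ne\p$ be a prime of $K$, possibly $2\O$. If $\ord_\q(x)<0$, then the three
numbers $x+e_i$ have the same valuation at $\q$. Otherwise, by \eqref{ediff}, at
most one of them has nonzero valuation. Their product is a square, so in both cases
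all three valuations are even. The valuations at $\p$ are even because $Q\in N$.
Since $\O$ is a principal ideal domain, $\kappa_i(Q)$ is represented by a unit
$d_i$.

If $\ord_\p(x+e_i)\ge0$ for some $i$, then \eqref{ediff} gives $\ord_\p(x+e_j)=-1$
for $j\ne i$, which is odd. So $\ord_\p(x+e_i)\le-2$ for every $i$. By
\eqref{ediff} again, the ratios $(x+e_i)/(x+e_j)$ are congruent to $1$ modulo $\p$,
and hence are squares in the completion $K_\p$. As the product of the three numbers
$x+e_i$ is a square, each of them is a square in $K_\p$. By Lemma \ref{units}(ii)
we may take $d_i\in\{1,\theta_1,\theta_2,\theta_3\}$.

Now consider the real place at which $\theta_i$ is positive. There the other two
$\theta_j$ are negative, so $x+e_i$ is the largest of the three factors of $y^2$,
and must be positive. Hence $d_i\in\{1,\theta_i\}$. Since $d_1d_2d_3$ is a square,
while $\theta_i$ and $\theta_i\theta_{i+1}=\theta_{i+2}^{-1}$ are not, the lemma
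follows.
\end{proof}

\begin{lem}
\label{twoadic}
There is no $Q\in A(K)$ with $\kappa(Q)=(\theta_1,\theta_2,\theta_3)$.
\end{lem}

\begin{proof}
Suppose $Q$ is such a point. Since $\kappa_{i+1}(Q^\sigma)=\kappa_i(Q)^\sigma$, the
points $Q^\sigma$ and $Q^{\sigma^2}$ have the same image under $\kappa$ as $Q$, and
hence so does $Q+Q^\sigma+Q^{\sigma^2}$. We may therefore assume that
$Q=(x,y)\in A(\Q)$.

If $\ord_2(x)$ is negative then it is even. So we can write $x=m/n$, where
$n\in\{1,4,4^2,\dots\}$, the rational number $m$ is integral at $2$, and $m$ and $n$
are not both even. By assumption $n\theta_1(x+e_1)=t^2$ for some $t\in K$, and $t$
is integral at $2$. We compute in $\O\otimes\Z_2$. We have $\theta_1e_1=2e_1-1$, and
$e_1\equiv-1/\theta_1=1+\theta_3\pmod2$, so
$$
t^2\equiv n+m\theta_1+2n\theta_3\pmod4.
$$
Since $\theta_3^2=\theta_1+2$ and squaring is injective on $\O/2\O=\F_8$, it follows
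that $t\equiv n+m\theta_3\pmod2$. Squaring this gives
$$
t^2\equiv(n^2+2m^2)+m^2\theta_1+2mn\theta_3\pmod4.
$$
Compare the two expressions in the basis $1,\theta_1,\theta_3$. As
$n^2\equiv n\pmod4$, the constant terms show that $m$ is even. The coefficients of
$\theta_3$ then show that $n$ is even, a contradiction.
\end{proof}

\begin{thm}
\label{rankzero}
$A(K)=A[2]$.
\end{thm}

\begin{proof}
By Lemmas \ref{twoclasses} and \ref{twoadic} and \eqref{split}, we have
$N\subseteq2A(K)=2N$. The group $N$ is finitely generated by the Mordell--Weil
theorem, so it is finite of odd order.

The prime $13$ splits completely in $K$, and $A$ has good reduction there, so the
torsion subgroup of $A(K)\subset A(\Q_{13})$ injects into $A(\F_{13})$
\cite[\S VII.3]{silverman}. The reduced curve is $y^2=x(x+1)^2+2$. For
$x=0,1,\dots,12$ its right side takes the values
$$
2,\ 6,\ 7,\ 11,\ 11,\ 0,\ 10,\ 8,\ 0,\ 5,\ 3,\ 0,\ 2,
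$$
of which only $10$ and $3$ are nonzero squares. Thus $|A(\F_{13})|=1+3+4=8$, and
$N=0$.
\end{proof}

\section{Proof of Theorem \ref{final}}
\label{finalpfsect}

Theorem \ref{rankzero} enters through the following lemma.

\begin{lem}
\label{fermat}
Suppose $X,Y,z\in\O$, the elements $X$ and $Y$ are coprime, and $X^7-Y^7=cz^2$ for
a generator $c$ of $\p$. Then $z=0$.
\end{lem}

\begin{proof}
Suppose $z\ne0$. We have $X^7-Y^7=(X-Y)F_1F_2F_3$, where
$$
F_i:=X^2-\theta_iXY+Y^2=(X-Y)^2+\pi_iXY.
$$
Since $\p$ divides $X^7-Y^7$ and $\O/\p=\F_7$, it divides $X-Y$, and therefore does
not divide $XY$. Hence $\ord_\p(F_i)=1$. A prime $\q\ne\p$ dividing two of
$X-Y,F_1,F_2,F_3$ would divide both $XY$ and $X^7-Y^7$, which is impossible. So
$\ord_\q(F_i)$ is even for all $\q\ne\p$, and $F_i/\pi_i$ is a unit times a nonzero
square. Moreover $F_i/\pi_i$ is totally positive, because all conjugates of
$\theta_i$ lie in $(-2,2)$. By Lemma \ref{units}(i) it is a square.

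Put $x:=XY/(X-Y)^2$. Then
$$
x+e_i=\frac{F_i}{\pi_i(X-Y)^2}\in(K^\times)^2\qquad\text{for $i=1,2,3$}.
$$
This gives a point $(x,y)\in A(K)$ with $y\ne0$, contrary to Theorem
\ref{rankzero}.
\end{proof}

Now fix $a$ and $b$ as in Theorem \ref{final}, and abbreviate $f_i(a,b)$ to $f_i$.

\begin{lem}
\label{primeto7}
The integers $f_1$ and $f_2$ are seventh powers, and are prime to $7$.
\end{lem}

\begin{proof}
Modulo $a$, $b$, and $a-b$, the integer $f_2$ is congruent to $b^3$, $a^3$, and
$-a^3$, respectively. So $f_2$ is prime to $ab(a-b)=f_2-f_1$. Thus $f_1$ and $f_2$
are coprime, and each is a power of $7$ times a seventh power.

Suppose $f_1=7k$ with $k\in\Z$, so that $7\nmid f_2$. The left side of
\eqref{syzygy} is then a cube divisible by $7$, and hence by $7^3$. This gives
$f_2\equiv13k\pmod{49}$. In particular $7\nmid k$, so $k$ and $f_2$ are both seventh
powers, and $w^7\equiv13\pmod{49}$ for some integer $w$. But then
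$w\equiv-1\pmod7$, so $w^7\equiv-1\pmod{49}$, a contradiction. Since \eqref{syzygy}
is symmetric in $f_1$ and $f_2$, the same argument shows that $7\nmid f_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{final}]
By \eqref{fdef} we have $f_1\equiv(a-3b)^3$ and $f_2\equiv(a+2b)^3\pmod7$. By Lemma
\ref{primeto7}, each is therefore $\pm1$ modulo $7$, so $7$ divides
\begin{equation}
\label{six}
f_2^2-f_1^2=ab(a-b)\cdot(a+b)(a-2b)(2a-b).
\end{equation}
The substitution $(a,b)\mapsto(b,b-a)$ changes the signs of both $f_1$ and $f_2$, so
it preserves the hypothesis and the conclusion of the theorem. Up to sign, it
permutes cyclically the first three factors in \eqref{six}, and also the last three.
We may thus assume that $7\mid z$, where $z$ is either $b$ or $2a-b$. By
\eqref{six}, it suffices to show that $z=0$.

Let $\epsilon_i:=1+2\theta_i$, which is a unit since its norm is $f_2(1,2)=-1$.
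Define
$$
q_i:=(a+b\theta_i)(a-b-b\theta_i)=\tfrac14\bigl((2a-b)^2-\epsilon_i^2b^2\bigr)\in\O.
$$
By \eqref{thetarel} we have $\epsilon_i^2=5-4\theta_{i+2}$, and so
\begin{equation}
\label{key}
q_1-q_2=(\theta_3-\theta_1)\,b^2,\qquad
\epsilon_2^2q_1-\epsilon_1^2q_2=(\theta_3-\theta_1)(2a-b)^2.
\end{equation}
By Lemma \ref{primeto7}, the product $q_1q_2q_3=f_1f_2$ is a seventh power prime to
$7$. A prime dividing $q_1$ and $q_2$ would thus be different from $\p$, so it would
divide $b$ by \eqref{key}, and then $a$, since $q_1\equiv a^2\pmod b$. Hence $q_1$
and $q_2$ are coprime. Applying $\sigma$, we see that the $q_i$ are pairwise coprime,
so each is a unit times a seventh power.

The equation in \eqref{key} that involves $z$ now takes the form
$$
\eta X^7-\eta'Y^7=(\theta_3-\theta_1)z^2,
$$
where $\eta,\eta'\in\O^\times$, and $X,Y\in\O$ are coprime and prime to $\p$. Every
element of $\O$ is congruent to a rational integer modulo $\p$, so every seventh
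power is congruent to a rational integer modulo $7$. Since $7\mid z$, the unit
$\eta/\eta'\equiv Y^7/X^7$ is also congruent to a rational integer modulo $7$. By
Lemma \ref{units}(iii), $\eta/\eta'=\epsilon^7$ for some $\epsilon\in\O^\times$.
Therefore
$$
(\epsilon X)^7-Y^7=\frac{\theta_3-\theta_1}{\eta'}\,z^2,
$$
and Lemma \ref{fermat} gives $z=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
S. Arango-Pi\~neros, D. Zureick-Brown,
{\em $7$-adic Galois representations of elliptic curves over the rationals via
Kummer descent}, arXiv:2610.06521 (2026).

\bibitem{CG}
K. R. Coombes, D. R. Grant,
{\em On heterogeneous spaces},
J. London Math.\ Soc.\ (2) {\bf 40} (1989), 385--397.

\bibitem{elkies}
N. D. Elkies,
{\em The Klein quartic in number theory},
in: The Eightfold Way, MSRI Publ.\ {\bf 35}, Cambridge Univ.\ Press, 1999, 51--101.

\bibitem{FL}
L. Furio, D. Lombardo,
{\em On $7$-adic Galois representations for elliptic curves over $\Q$},
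Proc.\ London Math.\ Soc.\ (3) {\bf 133} (2026), e70193; arXiv:2507.17967.

\bibitem{greenberg}
R. Greenberg,
{\em The image of Galois representations attached to elliptic curves with an
isogeny}, Amer.\ J. Math.\ {\bf 134} (2012), 1167--1196.

\bibitem{GRSS}
R. Greenberg, K. Rubin, A. Silverberg, M. Stoll,
{\em On elliptic curves with an isogeny of degree $7$},
Amer.\ J. Math.\ {\bf 136} (2014), 77--109; arXiv:1007.4617.

\bibitem{ivorra}
W. Ivorra,
{\em Sur les courbes hyperelliptiques cyclotomiques et les \'equations
$x^p-y^p=cz^2$}, Dissertationes Math.\ {\bf 444} (2007), 1--46.

\bibitem{kubert}
D. S. Kubert,
{\em Universal bounds on the torsion of elliptic curves},
Proc.\ London Math.\ Soc.\ (3) {\bf 33} (1976), 193--237.

\bibitem{ligozat}
G. Ligozat,
{\em Courbes modulaires de genre $1$},
Bull.\ Soc.\ Math.\ France, M\'em.\ {\bf 43} (1975).

\bibitem{silverman}
J. H. Silverman,
The arithmetic of elliptic curves, 2nd ed.,
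Graduate Texts in Math.\ {\bf 106}, Springer, 2009.

\bibitem{silverman2}
J. H. Silverman,
Advanced topics in the arithmetic of elliptic curves,
Graduate Texts in Math.\ {\bf 151}, Springer, 1994.

\bibitem{washington}
L. C. Washington,
Introduction to cyclotomic fields, 2nd ed.,
Graduate Texts in Math.\ {\bf 83}, Springer, 1997.

\end{thebibliography}

\end{document}
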